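\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CSTAR}{C$^*$-}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\newcommand{\rs}{{\restriction}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dimnuc}{dim_{nuc}}

\title[Borel computability from a tree of quotients]
{Borel computability of \CSTAR algebra invariants\\ from a tree of quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Farah, Toms and T\"ornquist that the
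Elliott invariant, the Cuntz semigroup and several other invariants of separable
\CSTAR algebras are Borel computable. The proof realizes every separable
\CSTAR algebra as the inductive limit along a branch of one fixed binary tree of
\CSTAR algebras. It also shows that every functor into countable structures which
preserves inductive limits is Borel computable.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

Elliott's program seeks to recover a nuclear separable \CSTAR algebra from its
K-theory and its traces. A theorem of this kind moves the isomorphism problem from
the algebras to their invariants. To compare the two problems by means of
descriptive set theory, one has to know that the move is made by a Borel map.
Kechris \cite{Kec} supplied a domain for such maps, the standard Borel space
$\Gamma$ of sequences $\gamma$ of operators, with $\gamma$ standing for the algebra
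$C^*(\gamma)$ that it generates. An invariant is \emph{Borel computable} if some
Borel map sends each $\gamma$ to a code for the invariant of $C^*(\gamma)$.

The purpose of this paper is to simplify the proof of the following theorem of
Farah, Toms and T\"ornquist \cite[Theorem 1.1]{FTT}, parts (v) and (vi) of which
they obtained with Eckhardt. The codes are those of \cite{FTT}, and are described in
the corresponding sections below.

\begin{theorem}\label{T.main}
For separable \CSTAR algebras, each of the following is Borel computable:
\begin{itemize}
\item[(i)] the Elliott invariant of a unital algebra, that is, pre-ordered
K-theory, the tracial simplex and their pairing;
\item[(ii)] the Cuntz semigroup;
\item[(iii)] the radius of comparison of a unital algebra;
\item[(iv)] the real rank and the stable rank;
\item[(v)] the nuclear dimension;
\item[(vi)] whether the algebra is $\cZ$-stable;
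\item[(vii)] the theory of the algebra in the logic of metric structures.
\end{itemize}
\end{theorem}

The original proof follows the construction of each invariant and checks that every
step is Borel. It draws on \cite{FTT2} and \cite{Kec} for Borel versions of matrix
amplification, stabilization, suspension and unitization, for the tracial simplex,
and for Borel selections of dense sets of projections and of completely positive
maps. Some parts have since received other proofs. Part (v) follows from the
definability of nuclear dimension by uniform families of formulas \cite{MT}. Kania
\cite{Kan} and, independently, Shiner \cite{Shi} parameterize algebras by the ideals
of a universal algebra. For unital algebras Kania finds the exact Borel complexity of
the classes arising in (iv) and (v), using \cite{MT} for the latter, and a $G_\delta$
bound for (vi). He presents $K_0$ by means of perturbation estimates for projections,
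and takes $K_1$ from \cite{FTT}. We do not pursue exact complexity here.

Like Kania and Shiner, we regard all algebras as quotients of one algebra. Our
additional step is to impose the relations one at a time, from a list fixed in
advance. This gives a single binary tree of \CSTAR algebras such that every
$C^*(\gamma)$ is the inductive limit along a branch, and the branch is a Borel
function of $\gamma$. The tree has only countably many nodes, so no question of
measurability arises for the invariants of the nodes, however these invariants are
constructed. One only has to pass to the limit. (Approximating an algebra by algebras
with finitely many relations is familiar from shape theory \cite{Bla}.) In place of a
Borel construction of K-theory we thus obtain a general statement with a proof of a
few lines.

\begin{theorem}\label{T.functor}
Every functor from separable \CSTAR algebras to countable structures that preserves
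sequential inductive limits is Borel computable. The same holds for functors defined
on unital algebras and unital $*$-homomorphisms.
\end{theorem}

The tracial simplex and the pairing are likewise pointwise limits of their values at
the nodes. For the other invariants we lift witnesses to the root of the tree, where
they no longer depend on $\gamma$. None of the Borel constructions and selections
listed above is needed, nor is the definability theory of \cite{MT}.

Apart from elementary facts we use four results, each stated where it is needed: the
continuity of K-theory, the basic properties of the Cuntz semigroup, the lifting of
order zero maps, and the Toms--Winter criterion for $\cZ$-stability. None of them
concerns Borel structure, and no result of \cite{FTT} or \cite{FTT2} is assumed. The
arguments for (iii), (iv) and (vii) were already short, and ours are adapted from
those in \cite{FTT}.

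Section \ref{S.prelim} constructs the tree. Section \ref{S.Elliott} proves Theorem
\ref{T.functor} and part (i) of Theorem \ref{T.main}, Section \ref{S.Cuntz} proves
(ii) and (iii), Section \ref{S.other} proves (vii) and (iv), and the Appendix proves
(vi) and (v).

\section{Preliminaries}\label{S.prelim}

Ideals are closed and two-sided, $\cK$ is the algebra of compact operators, and $A^+$
is $A$ with a new unit adjoined. The zero algebra counts as unital. We use freely
that self-adjoint elements, positive elements and contractions lift along surjective
$*$-homomorphisms to elements of the same kind.

\subsection{The space $\Gamma$}
Fix a separable infinite-dimensional Hilbert space $H$, give $\cB(H)$ the Borel
structure of the weak operator topology, and put $\Gamma=\cB(H)^\N$. This Borel
structure is generated by the matrix entries with respect to an orthonormal basis.
The entries of a product are sums of convergent series in the entries of the factors,
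and the norm is the supremum of the norms of the finite corners. Hence the
$*$-algebra operations and the norm are Borel. Let $\Gamma_u$ be the set of $\gamma$
for which $C^*(\gamma)$ is unital.

\subsection{The tree of quotients}
Let $U$ be a separable \CSTAR algebra, and fix a dense sequence $(u_i)$ in $U$. The
first lemma is the standard reason why the ideal lattice of $U$ is countably based.

\begin{lemma}\label{L.list}
There is a sequence $(d_k)$ in $U$ such that every ideal of $U$ is generated by those
$d_k$ which it contains.
\end{lemma}

\begin{proof}
Enumerate the elements $(b-r)_+$, where $b$ runs over a countable dense subset of
$U_+$ and $r$ over the positive rationals. Let $a$ be a positive element of an ideal
$I$. Given $r$, choose $b$ with $\|a-b\|<r$. The image of $b$ in $U/I$ has norm less
than $r$, so $(b-r)_+\in I$. Moreover $\|a-(b-r)_+\|<2r$.
\end{proof}

Finite binary sequences $s,t$ will be called \emph{nodes}, and points $z$ of the
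Cantor space $2^\N$ will be called \emph{branches}. For a node or branch $w$, let
$I_w$ be the ideal generated by $\{d_k:w(k)=1\}$, and let
\[
q_w\colon U\to A_w=U/I_w
\]
be the quotient map. If $w$ extends $s$, then $A_w$ is canonically a quotient of
$A_s$. For every branch $z$ we have
\begin{equation}\label{E.limit}
I_z=\overline{\bigcup_k I_{z\rs k}},\qquad\text{and hence}\qquad
A_z=\varinjlim_k A_{z\rs k}.
\end{equation}
For $u$ in $U$, $U^+$ or $U\otimes\cK$, write $\|u\|_z$ for the norm of its image in
$A_z$, $A_z^+$ or $A_z\otimes\cK$, respectively.

\begin{lemma}\label{L.open}
For every such $u$ and every $r>0$, the set $\{z:\|u\|_z<r\}$ is open.
\end{lemma}

\begin{proof}
In the first two cases $\|u\|_z=\dist(u,I_z)$. If this is less than $r$, then by
\eqref{E.limit} so is $\dist(u,I_{z\rs k})$ for some $k$, and then $\|u\|_{z'}<r$ for
every $z'$ extending $z\rs k$. In the third case argue with the ideals
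$I_w\otimes\cK$.
\end{proof}

Any union of open sets is open. So a condition on $z$ is open if it asks for a
witness, from a set of any size that does not depend on $z$, satisfying finitely many
inequalities $\|\cdot\|_z<r$.

Let $F$ be the universal \CSTAR algebra generated by a sequence of contractions
$x_0,x_1,\dots$.

\begin{lemma}\label{L.branch}
\textup{(1)} For $U=F$ there is a Borel map $\beta\colon\Gamma\to2^\N$ with
$A_{\beta(\gamma)}\cong C^*(\gamma)$.

\textup{(2)} The set $\Gamma_u$ is Borel, and for $U=F^+$ there is a Borel map
$\beta\colon\Gamma_u\to2^\N$ with $A_{\beta(\gamma)}\cong C^*(\gamma)$.
\end{lemma}

\begin{proof}
(1) Define a surjection $\pi_\gamma\colon F\to C^*(\gamma)$ by
$\pi_\gamma(x_i)=\gamma_i/(1+\|\gamma_i\|)$. The function
$\gamma\mapsto\|\pi_\gamma(u)\|$ is Borel when $u$ is a $*$-polynomial in the $x_i$,
and so, by uniform approximation, for every $u\in F$. Put $\beta(\gamma)(k)=1$ if and
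only if $\pi_\gamma(d_k)=0$. Then $I_{\beta(\gamma)}=\ker\pi_\gamma$ by Lemma
\ref{L.list}.

(2) Let $(v_i)$ be dense in $F$. Then $\gamma\in\Gamma_u$ if and only if
\[
(\exists j)(\forall i)\quad
\|\pi_\gamma(v_jv_i-v_i)\|\le\tfrac12\|\pi_\gamma(v_i)\|.
\]
Indeed, this says that some $\pi_\gamma(v_j)$ is within $\frac12$ of the unit of the
multiplier algebra, and an ideal containing an invertible element contains the unit.
For $\gamma\in\Gamma_u$, extend $\pi_\gamma$ to a unital surjection
$F^+\to C^*(\gamma)$. An element $d\in F^+$ is in its kernel if and only if
$\pi_\gamma(dv_i)=0$ for all $i$. This is a Borel condition on $\gamma$, so $\beta$
can be defined as in (1).
\end{proof}

By Lemma \ref{L.branch}, \emph{it suffices to compute each invariant of $A_z$ as a
Borel function of $z\in2^\N$}. We take $U=F^+$ for invariants of unital algebras and
$U=F$ otherwise. All the proofs below use this reduction without further comment.

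\section{The Elliott invariant}\label{S.Elliott}

The Elliott invariant of a unital \CSTAR algebra $A$ consists of the pointed
pre-ordered group $(K_0(A),K_0(A)^+,[1_A])$, the group $K_1(A)$, the simplex $T(A)$
of tracial states, and the pairing of $T(A)$ with $K_0(A)$ given by
\[
\langle\tau,[p]-[p']\rangle=(\tau\otimes\mathrm{Tr})(p-p')
\]
for projections $p,p'$ in a matrix algebra over $A$.

\subsection{Spaces of countable structures}\label{S.codes}
Fix a countable language. We treat operations and constants as relations by passing
to their graphs, and we count equality among the relations. A \emph{code} for a
countable structure is an isomorphic structure whose universe is a finite or infinite
initial segment of $\N$. The codes with a given universe are described by countably
many truth values, so the codes form a standard Borel space. The next lemma is the
usual device of choosing least representatives.

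\begin{lemma}\label{L.code}
Let $N$ be a countable set. For each branch $z$ let $e_z$ be a map from a subset
$N_z$ of $N$ onto a structure $M_z$. Suppose that for every relation $R$ and all
$g_1,\dots,g_l\in N$ the set
\begin{equation}\label{E.atomic}
\{z: g_1,\dots,g_l\in N_z\text{ and }R(e_zg_1,\dots,e_zg_l)\text{ holds in }M_z\}
\end{equation}
is Borel. Then there are a Borel map assigning to $z$ a code for $M_z$, and partial
Borel functions $\nu_j\colon2^\N\to N$, such that $j\mapsto e_z\nu_j(z)$ is an
isomorphism of this code onto $M_z$.
\end{lemma}

\begin{proof}
We may assume $N\subseteq\N$. Let $\nu_0(z)<\nu_1(z)<\cdots$ list the least elements
of the fibres of $e_z$. Each set $\{z:\nu_j(z)=g\}$ is a finite Boolean combination
of the sets \eqref{E.atomic} for equality. Pull back the structure of $M_z$ along the
bijection $j\mapsto e_z\nu_j(z)$. The set of $z$ for which $R(j_1,\dots,j_l)$ holds
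in the resulting code is the union, over all $g_1,\dots,g_l$, of the intersection of
\eqref{E.atomic} with the sets $\{z:\nu_{j_i}(z)=g_i\}$. It is therefore Borel.
\end{proof}

\subsection{Traces and the pairing}
Realize the Hilbert cube as $Q=\prod_{i\ge1}[-1/i,1/i]\subseteq\ell^2$, and give the
set of its compact subsets the Vietoris topology. For a nonempty compact convex
$T\subseteq Q$, let $P_T\colon Q\to T$ be the nearest point map, which is continuous.

A \emph{code} for the Elliott invariant of $A$ is a quadruple $(G_0,G_1,T,h)$. Here
$G_0$ and $G_1$ are codes for the two K-groups, the first with its cone and
distinguished element, and $T\subseteq Q$ is an affinely homeomorphic copy of $T(A)$.
If $n$ is the universe of $G_0$, then $h\in C(Q,\R^n)$ is given, under these
identifications, by
\[
h(x)(j)=\langle P_T(x),j\rangle\qquad(x\in Q,\ j\in n).
\]
We put $h=0$ when $T$ is empty. Each of the four entries ranges over a standard Borel
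space, and a map into the quadruples is Borel if its entries are. This is the coding
of \cite[Section 3]{FTT}, where we allow pre-orders and the empty simplex so that
every unital separable algebra has a code.

\subsection{Computing the invariant}

\begin{theorem}\label{T.Ell}
There is a Borel map on $\Gamma_u$ which assigns to $\gamma$ a code for the Elliott
invariant of $C^*(\gamma)$.
\end{theorem}

We first prove Theorem \ref{T.functor}. Let $\Phi$ be a functor into countable
structures and their homomorphisms. To say that $\Phi$ preserves sequential inductive
limits means that whenever $B=\varinjlim B_k$:
\begin{itemize}
\item[(a)] every element of $\Phi(B)$ is the image of an element of some $\Phi(B_k)$;
\item[(b)] if the image in $\Phi(B)$ of a tuple from $\Phi(B_k)$ satisfies a relation
$R$, then so does its image in $\Phi(B_m)$ for some $m\ge k$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T.functor}]
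Let $N$ be the countable set of pairs $(s,g)$, where $s$ is a node and
$g\in\Phi(A_s)$. Let $N_z$ consist of the pairs for which $z$ extends $s$, and let
$e_z(s,g)$ be the image of $g$ in $\Phi(A_z)$. By \eqref{E.limit} and (a), $e_z$ is
onto. By (b), a branch lies in the set \eqref{E.atomic} for
$(s_1,g_1),\dots,(s_l,g_l)$ if and only if it extends some node $t$ such that $t$
extends every $s_i$ and the images of the $g_i$ in $\Phi(A_t)$ satisfy $R$. This set
is open, and Lemma \ref{L.code} applies.
\end{proof}

The functors $(K_0,K_0^+)$ and $K_1$ take countable values on separable algebras.
They satisfy (a) and (b), which is the continuity of K-theory
\cite[Theorem 6.3.2 and Proposition 8.2.7]{RLL}. They are therefore Borel computable
on all of $\Gamma$. Unital maps preserve the class of the unit, so on $\Gamma_u$ the
same is true of $(K_0,K_0^+,[1])$.

\begin{proof}[Proof of Theorem \ref{T.Ell}]
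We have just obtained $G_0$ and $G_1$. Let $\nu_j$ be the functions which Lemma
\ref{L.code} provides along with $G_0$.

Fix a sequence $(b_i)_{i\ge1}$ dense in the self-adjoint contractions of $U$. The map
$\tau\mapsto(\tau(b_i)/i)_{i\ge1}$ is an affine homeomorphism of $T(U)$ onto a compact
subset of $Q$, with which we identify it. For a node or branch $w$, identify $T(A_w)$
with the compact convex set $T_w$ of those $\tau\in T(U)$ which vanish on $I_w$. By
\eqref{E.limit},
\[
T_z=\bigcap_k T_{z\rs k}.
\]
A decreasing sequence of compact sets converges to its intersection in the Vietoris
topology. Thus $z\mapsto T_z$ is the pointwise limit of the locally constant maps
$z\mapsto T_{z\rs k}$, and so it is Borel.

It remains to treat the function $h_z$ determined by these identifications. We may
restrict to the Borel set on which $T_z\neq\emptyset$ and $G_0$ has a given universe.
Closed balls in the separable space $C(Q,\R)$ are determined by countably many point
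evaluations. So it is enough to show that $z\mapsto h_z(x)(j)$ is Borel for fixed $x$
and $j$, and we may further restrict to the Borel set on which $\nu_j(z)$ is a given
pair $(s,g)$.

Write $P_w$ for $P_{T_w}$. Every cluster point of the sequence $P_{z\rs k}(x)$ lies
in $T_z$ and has distance at most $\dist(x,T_z)$ from $x$, so it equals $P_z(x)$. As
$Q$ is compact, $P_{z\rs k}(x)\to P_z(x)$. The function $\langle\,\cdot\,,g\rangle$ is
continuous on $T_s$, and on $T_z$ it agrees with pairing against the image of $g$ in
$K_0(A_z)$. Therefore
\[
h_z(x)(j)=\langle P_z(x),g\rangle=\lim_{k\to\infty}\langle P_{z\rs k}(x),g\rangle,
\]
which is again a pointwise limit of locally constant functions.
\end{proof}

\section{The Cuntz semigroup}\label{S.Cuntz}

Since positive elements lift, the Cuntz semigroup of the root maps onto that of every
branch. A single countable subsemigroup of $\Cu(U)$ will therefore serve for all
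algebras at once.

\subsection{Basics and sup-dense sets}
For positive $a,b\in A\otimes\cK$, write $a\precsim b$ if $a$ is a limit of elements
$vbv^*$ with $v\in A\otimes\cK$. The classes $[a]$ of the associated equivalence
relation, ordered by $\precsim$ and added by orthogonal sum, form $\Cu(A)$. Write
$x\ll y$ if every increasing sequence with supremum at least $y$ has a term which is
at least $x$. Then $x\ll y$ implies $x\le y$, and $x'\le x\ll y\le y'$ implies
$x'\ll y'$. We use the following facts; see \cite{CEI} and \cite[Section 4]{APT} for
the first three, and \cite[Proposition 2.2]{Ror} for the last.
\begin{itemize}
\item[(C1)] $\Cu(A)$ is a partially ordered Abelian monoid in which increasing
sequences have suprema. Addition preserves these suprema, and $x\ll y$ and $x'\ll y'$
imply $x+x'\ll y+y'$.
\item[(C2)] The map induced by a $*$-homomorphism preserves $+$, $\le$, $\ll$ and
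suprema of increasing sequences.
\item[(C3)] $[(a-\e)_+]\ll[a]$ for $\e>0$, and $[a]=\sup_{\e>0}[(a-\e)_+]$.
\item[(C4)] If $\|a-b\|<\e$, then $(a-\e)_+\precsim b$.
\end{itemize}
A subset $D$ is \emph{sup-dense} if every element is the supremum of a sequence
$x_0\ll x_1\ll\cdots$ in $D$. The next lemma is well known (compare \cite{APS}).

\begin{lemma}\label{L.basis}
$\Cu(U)$ has a countable sup-dense subsemigroup $D$.
\end{lemma}

\begin{proof}
Let $D$ be generated by the classes $[(b-r)_+]$, with $b$ in a countable dense subset
of $(U\otimes\cK)_+$ and $r$ a positive rational. Given a positive $a$, put
$\e_k=4^{-k}$, choose $b_k$ in the dense set with $\|a-b_k\|<\e_k$, and let
$c_k=(b_k-2\e_k)_+$. Then $\|a-c_k\|<3\e_k$ and $\|b_k-(a-\e_k)_+\|<2\e_k$. By (C4)
and (C3),
\[
[(a-3\e_k)_+]\le[c_k]\le[(a-\e_k)_+]\ll[(a-3\e_{k+1})_+].
\]
Hence the $[c_k]$ form a $\ll$-increasing sequence in $D$ with supremum $[a]$.
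\end{proof}

\subsection{Computing the semigroup}
As in \cite[Section 4]{FTT}, a \emph{code} for $\Cu(A)$ is a code, in the sense of
\S\ref{S.codes}, for a countable sup-dense subsemigroup with the $+$, $\le$ and $\ll$
that it inherits from $\Cu(A)$. We allow finite universes, since $\Cu(A)$ may be
finite.

\begin{theorem}\label{T.Cu}
There is a Borel map on $\Gamma$ which assigns to $\gamma$ a code for
$\Cu(C^*(\gamma))$.
\end{theorem}

\begin{proof}
Fix $D$ as in Lemma \ref{L.basis}. The map $\theta_z\colon\Cu(U)\to\Cu(A_z)$ induced
by $q_z$ is onto, so by (C2) the subsemigroup $\theta_z(D)$ is sup-dense. For $x=[a]$
and $y=[b]$ in $D$ we have
\begin{align*}
\theta_zx\le\theta_zy&\iff
(\forall m\ge1)(\exists v\in U\otimes\cK)\ \|vbv^*-a\|_z<1/m,\\
\theta_zx\ll\theta_zy&\iff
(\exists y'\in D)\ y'\ll y\text{ and }\theta_zx\le\theta_zy'.
\end{align*}
The first line is the definition of $\precsim$. In the second, $\Leftarrow$ holds
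because $\theta_z$ preserves $\ll$. For $\Rightarrow$, write $y$ as the supremum of a
$\ll$-increasing sequence in $D$ and apply $\theta_z$.

By Lemma \ref{L.open} the first condition is $G_\delta$ in $z$. Hence the second is
Borel, and so are the conditions $\theta_zx=\theta_zy$ and
$\theta_zx+\theta_zx'=\theta_zy$ for $x,x',y\in D$, the last because
$\theta_zx+\theta_zx'=\theta_z(x+x')$. Apply Lemma \ref{L.code} with $N=N_z=D$ and
$e_z=\theta_z$.
\end{proof}

\subsection{An analytic relation and isomorphism}
It is also shown in \cite{FTT} that a code determines the semigroup, and that
isomorphism of the coded semigroups is given by an analytic relation. We include a
short proof, which compares two codes inside a third and so needs no coding of
morphisms.

Call an Abelian semigroup $D$ with a transitive relation $\ll$ a \emph{base} if
$x\ll y$ and $x'\ll y'$ imply $x+x'\ll y+y'$. Add $\ll$-increasing sequences in $D$
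termwise, and pre-order them by
\[
(x_k)\le(y_k)\iff(\forall k)(\exists l)\ x_k\ll y_l.
\]
Let $W(D)$ be the associated partially ordered semigroup. This is the usual completion
of domain theory, in the notation of \cite{FTT}. Suprema and $\ll$ are defined from
the order, so an additive order isomorphism between Cuntz semigroups preserves all of
their structure.

\begin{prop}\label{P.iso}
\textup{(1)} If $S$ is a monoid as in \textup{(C1)} and $D\subseteq S$ is a sup-dense
subsemigroup, then $W(D)\cong S$.

\textup{(2)} There is an analytic relation on codes which holds between countable
sup-dense subsemigroups $D_1\subseteq S_1$ and $D_2\subseteq S_2$ of such monoids if
and only if $S_1\cong S_2$.
\end{prop}

\begin{proof}
(1) The map $(x_k)\mapsto\sup x_k$ is additive, order preserving and onto. If
$\sup x_k\le\sup y_l$, then for each $k$ we have $x_k\ll\sup y_l$, so
$x_k\le y_l\ll y_{l+1}$ for some $l$. Thus $(x_k)\le(y_k)$.

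(2) Relate $D_1$ to $D_2$ if both embed, as structures with $+$ and $\ll$, into a
countable base $D_3$ so that for $i=1,2$ and all $x\ll y$ in $D_3$ there is
$d\in D_i$ with $x\ll d\ll y$. This condition is Borel in the three codes and the two
embeddings, so the relation is analytic.

If $S_1\cong S_2$, identify them and let $D_3$ be the subsemigroup generated by
$D_1\cup D_2$. Given $x\ll y$, write $y=\sup y_l$ with $(y_l)$ a $\ll$-increasing
sequence in $D_i$. Then $x\le y_l\ll y_{l+1}\ll y$ for some $l$, and $d=y_{l+1}$ will
do.

Conversely, given $D_3$, the map $W(D_i)\to W(D_3)$ is an additive order embedding.
It is onto, because a $\ll$-increasing sequence $(x_k)$ in $D_3$ is equivalent to any
sequence $(y_k)$ in $D_i$ with $x_k\ll y_k\ll x_{k+1}$. By (1),
$S_1\cong W(D_3)\cong S_2$.
\end{proof}

\subsection{The radius of comparison}
Let $A$ be unital and $e=[1_A]$, so that $e\ll e$ by (C3). For integers $m\ge0$ and
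$n\ge1$, say that $A$ satisfies $\mathrm{R}(m,n)$ if
\begin{equation}\label{E.comparison}
(n+1)x+me\le ny\quad\Longrightarrow\quad x\le y
\end{equation}
for all $x,y\in\Cu(A)$. The \emph{radius of comparison} \cite[Section 3.2]{BRTTW} is
\[
\inf\{r>0: A\text{ satisfies }\mathrm{R}(m,n)\text{ whenever }m/n>r\}\in[0,\infty].
\]

\begin{prop}\label{P.rc}
Each $\mathrm{R}(m,n)$ defines a Borel subset of $\Gamma_u$, and the radius of
comparison is a Borel function on $\Gamma_u$.
\end{prop}

\begin{proof}
Keep the notation of Theorem \ref{T.Cu}, choosing $D$ to contain $[1_U]$. By the
proof of that theorem, the set of $z$ such that \eqref{E.comparison} holds for all
$x,y\in\theta_z(D)$ is Borel. For such $z$, let $x,y\in\Cu(A_z)$ satisfy
$(n+1)x+me\le ny$, and write them as suprema of $\ll$-increasing sequences $(x_k)$ and
$(y_l)$ in $\theta_z(D)$. For each $k$, (C1) gives
\[
(n+1)x_k+me\ll(n+1)x+me\le\sup_l ny_l.
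\]
So $(n+1)x_k+me\le ny_l$ for some $l$, whence $x_k\le y_l\le y$. Thus $x\le y$, and
$A_z$ satisfies $\mathrm{R}(m,n)$. This proves the first assertion. The second
follows, since the radius is the supremum of $0$ and the numbers $m/n$ for which
$\mathrm{R}(m,n)$ fails.
\end{proof}

The formula displayed in \cite{FTT} takes instead the infimum of the $m/n$ for which
$\mathrm{R}(m,n)$ holds. By the first assertion, that function is Borel too.

\section{Other invariants}\label{S.other}

\subsection{The theory of a \CSTAR algebra}
Formulas are built from norms of $*$-polynomials by composing with continuous
functions $\R^n\to\R$ and applying the quantifiers $\sup_{\|y\|\le K}$ and
$\inf_{\|y\|\le K}$; see \cite{FHS}. By induction, each formula defines on each
\CSTAR algebra a function which is bounded and uniformly continuous on bounded sets.
The theory $\Th(A)$ assigns to each sentence $\varphi$ its value $\varphi^A$. It is
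coded by its restriction to a fixed countable dense set $\mathbb S_0$ of sentences.

\begin{prop}\label{P.theory}
The map $\Gamma\to\R^{\mathbb S_0}$, $\gamma\mapsto\Th(C^*(\gamma))$, is Borel.
\end{prop}

\begin{proof}
We show by induction on a formula $\varphi$ that $z\mapsto\varphi^{A_z}(q_z\bar a)$
is Borel for every tuple $\bar a$ in $U$. Norms of polynomials are covered by Lemma
\ref{L.open}, and composition with a continuous function preserves Borelness. For the
quantifiers, fix a countable dense subset $Y$ of the closed $K$-ball of $U$. Then
$q_z(Y)$ is dense in the closed $K$-ball of $A_z$ for every $z$, so
\[
\sup_{\|y\|\le K}\varphi^{A_z}(q_z\bar a,y)=\sup_{b\in Y}\varphi^{A_z}(q_z\bar a,q_zb).
\]
This is a countable supremum of Borel functions. The same argument applies to $\inf$.
\end{proof}

\subsection{Stable and real rank}
Call a tuple $(b_1,\dots,b_n)$ in a unital algebra $A$ \emph{unimodular} if
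$\sum b_i^*b_i$ is invertible, or equivalently if $\|1-t\sum b_i^*b_i\|<1$ for some
$t>0$. The stable rank of $A$ is the least $n\ge1$ for which the unimodular tuples are
dense in $A^n$. The real rank is the least $n\ge0$ for which the self-adjoint
unimodular tuples are dense in $A_{sa}^{n+1}$. Either is $\infty$ if there is no such
$n$. The ranks of $A$ equal those of $A^+$: by definition if $A$ is not unital, and
because $A^+\cong A\oplus\C$ if it is.

\begin{prop}\label{P.ranks}
The stable rank and the real rank are Borel functions $\Gamma\to\N\cup\{\infty\}$.
\end{prop}

\begin{proof}
Fix a countable dense set $Y\subseteq(U^+)^n$. The unimodular tuples are dense in
$(A_z^+)^n$ if and only if for all $\bar a\in Y$ and $m\ge1$ there are
$\bar b\in(U^+)^n$ and $t>0$ with
\[
\max_i\|a_i-b_i\|_z<1/m\qquad\text{and}\qquad\Big\|1-t\sum_ib_i^*b_i\Big\|_z<1.
\]
By Lemma \ref{L.open} this condition is $G_\delta$. For the real rank, replace $U^+$
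and $A_z^+$ by their self-adjoint parts.
\end{proof}

\appendix
\section{$\cZ$-stability and nuclear dimension}

\subsection{$\cZ$-stability}
An algebra $A$ is \emph{$\cZ$-stable} if $A\cong A\otimes\cZ$, where $\cZ$ is the
Jiang--Su algebra, which is separable, unital and nuclear. Regard $A$ as the constant
sequences in $A_\infty=\ell^\infty(A)/c_0(A)$. We use the following criterion of Toms
and Winter \cite[Theorem 2.3 and Examples 1.14(iv)]{TW}.
\begin{quote}
A separable \CSTAR algebra $A$, unital or not, is $\cZ$-stable if and only if there
is a $*$-homomorphism $\sigma\colon A\otimes\cZ\to A_\infty$ with
$\sigma(a\otimes1)=a$ for all $a\in A$.
\end{quote}

\begin{theorem}\label{T.Z}
The set of $\gamma\in\Gamma$ for which $C^*(\gamma)$ is $\cZ$-stable is Borel.
\end{theorem}

\begin{proof}
As $\cZ$ is nuclear, the kernel of $U\otimes\cZ\to A_z\otimes\cZ$ is $I_z\otimes\cZ$,
the ideal generated by $I_z\otimes1$. By the criterion, $A_z$ is therefore
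$\cZ$-stable if and only if there is a $*$-homomorphism
\begin{equation}\label{E.rho}
\rho\colon U\otimes\cZ\to(A_z)_\infty\quad\text{with}\quad
\rho(u\otimes1)=q_z(u)\text{ for all }u\in U.
\end{equation}
The domain no longer depends on $z$. Fix a countable dense $\Q(i)$-$*$-subalgebra $B$
of $U\otimes\cZ$ containing every $u_k\otimes1$. Call a function $f\colon B\to U$
\emph{admissible} if $\|f(b)\|\le\|b\|$ for all $b$. Enumerate, independently of $f$,
the expressions
\[
f(\lambda b+c)-\lambda f(b)-f(c),\quad f(bc)-f(b)f(c),\quad f(b^*)-f(b)^*,\quad
f(u_k\otimes1)-u_k
\]
for $b,c\in B$, $\lambda\in\Q(i)$ and $k\in\N$ as $\delta_0(f),\delta_1(f),\dots$. We
claim that $\rho$ exists if and only if
\begin{equation}\label{E.Z}
(\forall m\ge1)(\exists\text{ admissible }f)(\forall j<m)\quad\|\delta_j(f)\|_z<1/m.
\end{equation}
This condition is $G_\delta$ by Lemma \ref{L.open}, so the claim proves the theorem.

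If $f_1,f_2,\dots$ witness \eqref{E.Z}, then $b\mapsto(q_zf_m(b))_m$ defines a
contractive $\Q(i)$-linear $*$-homomorphism $B\to(A_z)_\infty$. Its continuous
extension satisfies \eqref{E.rho}. Conversely, given $\rho$, lift each $\rho(b)$,
$b\in B$, along the surjection $\ell^\infty(U)\to(A_z)_\infty$ to a sequence
$(f_m(b))_m$ of norm at most $\|b\|$. The functions $f_m$ are admissible, and
$\|\delta_j(f_m)\|_z\to0$ as $m\to\infty$ for every $j$. This gives \eqref{E.Z}.
\end{proof}

\subsection{Nuclear dimension}
We write c.p.c.\ for completely positive and contractive. Such a map has \emph{order
zero} if it sends orthogonal positive elements to orthogonal elements. Fix $n\ge0$.
Let $E=E_0\oplus\dots\oplus E_n$ be a finite-dimensional \CSTAR algebra with a given
decomposition into $n+1$ summands, and call a linear map on $E$ \emph{coloured} if it
is c.p.c.\ of order zero on each $E_j$. A coloured map has norm at most $n+1$. By
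definition \cite{WZ}, $\dimnuc(A)\le n$ if the identity of $A$ can be approximated in
norm, on any finite set, by compositions
\[
A\xrightarrow{\ \psi\ }E\xrightarrow{\ \phi\ }A
\]
with $\psi$ c.p.c.\ and $\phi$ coloured. We use Loring's theorem that cones over
finite-dimensional algebras are projective \cite{Lor}, in the following form
\cite[Proposition 1.2.4]{Win}.
\begin{quote}
Every c.p.c.\ order zero map from a finite-dimensional \CSTAR algebra into a quotient
$U/I$ lifts to a c.p.c.\ order zero map into $U$.
\end{quote}
Applied to each summand, this shows that coloured maps lift.

As in \cite{MT}, we treat $\psi$ and $\phi$ separately. The existence of $\psi$ will
be a closed condition by compactness (compare the use of compact spaces of completely
positive maps in \cite{Kec} and \cite{Kan}), and the existence of $\phi$ will be an
open condition.

\begin{theorem}\label{T.nuc}
The nuclear dimension is a Borel function $\Gamma\to\N\cup\{\infty\}$.
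\end{theorem}

\begin{proof}
Fix $n$. Up to isomorphism there are countably many $E$ as above. Fix a countable
dense subset of each. For $m\ge1$ and a tuple $y=(y_i)_{i<m}$ from the dense subset
of $E$, define
\begin{align*}
C(m,E,y)&=\{z:(\exists\text{ c.p.c. }\psi\colon U\to E)\
\psi(I_z)=0\text{ and }\max_{i<m}\|\psi(u_i)-y_i\|\le1/m\},\\
O(m,E,y)&=\{z:(\exists\text{ coloured }\phi\colon E\to U)\
\max_{i<m}\|\phi(y_i)-u_i\|_z<1/m\}.
\end{align*}
The second set is open by Lemma \ref{L.open}. The c.p.c.\ maps $U\to E$ form a
compact space under pointwise convergence. By \eqref{E.limit}, $\psi(I_z)=0$ if and
only if $\psi(I_{z\rs k})=0$ for all $k$, which is a closed condition on the pair
$(z,\psi)$. The first set is thus the projection of a compact set, and is closed. It
now suffices to show that
\[
\{z:\dimnuc(A_z)\le n\}=\bigcap_{m\ge1}\ \bigcup_{E,y}\
\big(C(m,E,y)\cap O(m,E,y)\big).
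\]

Suppose $z$ is in the right-hand side, and take $E,y,\psi,\phi$ for a given $m$. Then
$\psi=\bar\psi q_z$ for a c.p.c.\ map $\bar\psi\colon A_z\to E$, the map $q_z\phi$ is
coloured, and for $i<m$,
\[
\|q_z\phi\bar\psi(q_zu_i)-q_zu_i\|
\le(n+1)\|\psi(u_i)-y_i\|+\|\phi(y_i)-u_i\|_z\le(n+2)/m.
\]
The maps $q_z\phi\bar\psi$ have norm at most $n+1$ and the $q_zu_i$ are dense, so
these maps converge pointwise to the identity as $m\to\infty$. Hence
$\dimnuc(A_z)\le n$.

Conversely, suppose $\dimnuc(A_z)\le n$ and fix $m$. Choose a c.p.c.\ map
$\bar\psi\colon A_z\to E$ and a coloured map $\bar\phi\colon E\to A_z$ with
$\|\bar\phi\bar\psi(q_zu_i)-q_zu_i\|<1/m$ for $i<m$. Put $\psi=\bar\psi q_z$, and
lift $\bar\phi$ to a coloured map $\phi\colon E\to U$. If each $y_i$ is chosen close
enough to $\psi(u_i)$, then $\psi$ and $\phi$ witness that
$z\in C(m,E,y)\cap O(m,E,y)$.
\end{proof}

This completes the proof of Theorem \ref{T.main}.

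\end{document}
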